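\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Finite skein theories for the ADO and Links--Gould invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ADO invariants, the Kashaev invariants and the colored Links--Gould invariants of every $\gl(r|s)$ can each be computed from finitely many skein relations among tangles. For the ADO invariant of order $N$, relations on at most $2N$ strands suffice. The main tool is a finite presentation theorem for triangular $R$-matrices.
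\end{abstract}

\maketitle

%=============================================================
\section{Introduction}

Skein relations go back to Alexander and to Conway \cite{conway}. The Alexander, Jones, HOMFLYPT and Kauffman polynomials are each determined by a few such relations and their value on the unknot. They belong to a much larger class, the link invariants that come from $R$-matrices \cite{turaev}.

Every invariant in this class satisfies many skein relations, but it is seldom known whether finitely many of them determine it. This leads to the following problem, which is discussed for example by Bellingeri and Funar \cite{bf}.
\begin{quote}
Given the link invariant of an $R$-matrix, find finitely many linear relations among tangles that suffice to compute it on every link.
\end{quote}
A set of relations with this property is called {\em complete}.

We are mainly interested in invariants whose quantum dimension is zero. These include the invariants of Akutsu, Deguchi and Ohtsuki \cite{ado}, Kashaev's invariants \cite{kashaev}, and the Links--Gould invariants $\LG^{r,s}$ \cite{lg,dewit}. The ADO invariant of order two and $\LG^{1,1}$ are the Alexander polynomial. Marin and Wagner \cite{mw}, following work of Ishii, showed that relations on at most four strands determine $\LG^{2,1}$. Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar \cite{six} made these relations explicit, and deduced that they also determine the ADO invariant of order three. To our knowledge, no finite complete set was known for an ADO invariant of higher order, or for $\LG^{r,s}$ with $r,s \ge 2$. There are also skein theories for $\mathfrak{sl}(2|1)$ due to Geer and Patureau-Mirand \cite{gp21} and to Garoufalidis and Yu \cite{gy}. These use trivalent graphs with infinitely many edge colors in place of tangles.

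We prove that a finite complete set exists for each of the following.
\begin{itemize}
\item The ADO invariant and the Kashaev invariant of every order $N \ge 2$.
\item The analogue of the ADO invariant for every simple Lie algebra.
\item The invariant of every generic typical module of $U_q(\gl(r|s))$. This covers all $\LG^{r,s}$ and their colored versions.
\end{itemize}
In each case we get more, namely a finite set of skein relations that implies all the others. We do not write down the coefficients of the relations, but we give an algorithm that finds a complete set. For the ADO invariant of order $N$, we show that $2N$ strands are enough to evaluate every link. The problem for an arbitrary $R$-matrix remains open.

Our evaluation procedure slides strands in front of two small tangles until they can be treated as one, and then applies a relation of bounded size. This is the mechanism of Bigelow's algorithm for the $ADE$ planar algebras \cite{bigelow}. That algorithm relies on known relations, whereas we obtain ours from Higman's lemma \cite{higman}. We use the lemma as Sam and Snowden \cite{ss} and Nagel and R\"omer \cite{nr} do for modules over the category of ordered sets, except that our insertion maps are twisted by the $R$-matrix.

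Section~\ref{sec:tangles} fixes notation and defines triangular and nondegenerate $R$-matrices. Section~\ref{sec:chain} proves a chain condition for them, and Section~\ref{sec:relations} turns it into a finite presentation. Section~\ref{sec:nondeg} gives criteria for nondegeneracy. We apply these to the ADO and Kashaev invariants in Section~\ref{sec:ado}, and to the remaining invariants in Section~\ref{sec:other}.

%=============================================================
\section{Tangles and $R$-matrices}
\label{sec:tangles}

Fix a field $K$, and write $[n] = \{1,\dots,n\}$.

\subsection{Tangles}

For $n \ge 1$, an {\em $n$-tangle} is an oriented tangle in a box, with $n$ endpoints on the bottom and $n$ on the top, all oriented upward. Closed components are allowed. Let $\T_n$ be the vector space whose basis is the set of isotopy classes of $n$-tangles. Any other oriented tangle with nonempty boundary can be bent into this form, so nothing is lost by considering only $\T_n$.

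The product $xy$ places $x$ above $y$, and $x \otimes y$ places them side by side. We write $1$ for an identity braid. Let $\sigma \in \T_2$ be the crossing in which the strand from the lower left passes in front, and let $\sigma_i$ be this crossing on strands $i$ and $i+1$. The map $\cl \colon \T_{n+1} \to \T_n$ closes the last strand on the right. Closing all strands of $x$ gives a link $\hat{x}$.

We use Alexander's theorem in its relative form: every $n$-tangle is $\cl^k(b)$ for some $k$ and some braid $b$ on $n+k$ strands. This follows from the usual braiding algorithm, which only changes downward arcs \cite{lr}.

\subsection{Inserting strands}

Suppose $S \subseteq [n]$ has $k$ elements and $x$ is a $k$-tangle. To form the $n$-tangle $\iota_S(x)$, attach $x$ at the positions in $S$, and fill the other positions with vertical strands that pass in front of $x$. For a $(k+1)$-tangle $y$, put $\iota^+_S(y) = \iota_{S \cup \{n+1\}}(y)$.

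Each $\iota_S$ is an algebra homomorphism. If $S \subseteq [|W|]$, let $W(S)$ be the image of $S$ under the increasing bijection $[|W|] \to W$. Then
\begin{equation}
\label{eq:functor}
\iota_W \iota_S = \iota_{W(S)}.
\end{equation}
Thus every $\iota_W$ is a composite of maps that insert one strand. If $W$ omits only the position $i$, then
\begin{equation}
\label{eq:one}
\iota_W(x) = b_i (1 \otimes x) b_i^{-1},
\quad \text{where } b_i = \sigma_{i-1} \cdots \sigma_1.
\end{equation}
We also have the isotopies
\begin{equation}
\label{eq:close}
\iota_S^+(x \otimes 1) = \iota_S(x) \otimes 1,
\qquad
\cl\bigl(\iota^+_S(y)(x \otimes 1)\bigr) = \iota_S(\cl y)\, x.
\end{equation}

\subsection{$R$-matrices}

Let $V$ be a nonzero finite-dimensional vector space. An {\em $R$-matrix} will mean an invertible operator $R$ on $V \otimes V$, together with an operator $\mu$ on $V$, such that there are algebra homomorphisms $F \colon \T_n \to \End(V^{\otimes n})$ with the following properties.
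\begin{itemize}
\item $F(\sigma) = R$ and $F(x \otimes y) = F(x) \otimes F(y)$.
\item $F(\cl x)$ is the partial trace of $(1 \otimes \mu) F(x)$ over the last factor.
\item There is a link invariant $f$ such that $F(x) = f(\hat{x})\,1$ for every $1$-tangle $x$.
\end{itemize}
The examples come from simple ambidextrous modules in the sense of \cite{gpt}, with the braiding rescaled so that a curl evaluates to one.

Put $A_n = F(\T_n)$ and $R_i = F(\sigma_i)$. The operations $\iota_S$ and $\cl$ make sense on the algebras $A_n$. Let $\tau = \cl^{n-1} \colon A_n \to A_1 = K$, so that $\tau(F(x)) = f(\hat{x})$.

\begin{defn}
$R$ is {\em triangular} if $V$ has a basis $e_1,e_2,\dots$ such that each $R(e_a \otimes e_b)$ is a nonzero multiple of $e_b \otimes e_a$, plus terms $e_{b'} \otimes e_{a'}$ with $b' < b$.
\end{defn}

\subsection{Skein relations}

A {\em skein relation on $n$ strands} is an element $x \in \T_n$ such that $f(\widehat{ax}) = 0$ for every $n$-tangle $a$. Every element of the kernel of $F$ is a skein relation.

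The complement of a box in $S^3$ is another box. Hence a skein relation stays a skein relation when it is placed inside a larger tangle. In particular, skein relations are preserved by multiplication on either side, by $x \mapsto 1 \otimes x$, by $x \mapsto x \otimes 1$, and by $\cl$.

The {\em consequences} of a set of skein relations are the elements obtained from it by these operations and by taking linear combinations. The set is {\em complete} if $x - f(\hat{x})\,1$ is a consequence for every $1$-tangle $x$. A complete set reduces every link $L$ to $f(L)$ times the unknot.

Let $\Neg_n \subseteq A_n$ be the image under $F$ of the space of skein relations.

\begin{defn}
$R$ is {\em nondegenerate} if $\Neg_n = 0$ for all $n \ge 1$. Equivalently, the bilinear form $\tau(ab)$ is nondegenerate on every $A_n$.
\end{defn}

%=============================================================
\section{A chain condition}
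\label{sec:chain}

In this section and the next, $R$ is triangular and nondegenerate.

We need two sequences of right $A_n$-modules. The first is $M_n = A_{n+1}$, on which $a \in A_n$ acts by $y \mapsto y(a \otimes 1)$. A subset $W \subseteq [n]$ gives the map $\iota_W^+ \colon M_{|W|} \to M_n$.

The second depends on an integer $c \ge 1$ and a finite set $J$. Let $\Phi_n$ be the free right $A_n$-module on symbols $[S,j]$, where $S$ is a $c$-element subset of $[n]$ and $j \in J$. A subset $W \subseteq [n]$ gives the map $\Phi_{|W|} \to \Phi_n$ that takes $[S,j]a$ to $[W(S),j]\,\iota_W(a)$.

In both cases we call these maps {\em insertions}. A {\em submodule} $P$ of $M$ or $\Phi$ is a sequence of $A_n$-submodules $P_n$ that is closed under insertions. It is {\em generated in degree at most $\ell$} if no smaller submodule contains $P_1,\dots,P_\ell$.

\begin{thm}
\label{thm:chain}
Every submodule of $M$ or $\Phi$ is generated in bounded degree.
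\end{thm}

We first prove a statement about vectors that does not involve tangles. Fix $c \ge 0$ and a vector space $X$ with a finite ordered basis. Let
$$L_n = \bigoplus_S V^{\otimes n} \otimes X,$$
where $S$ ranges over the $c$-element subsets of $[n]$. A basis vector of $L_n$ consists of a basis vector $\xi$ of $X$, a subset $S$, and a word $w$ of length $n$ in the letters $e_a$. We think of the letters at positions in $S$ as {\em marked}. Order the basis by comparing first $\xi$, then $S$ lexicographically, and then $w$ lexicographically. The {\em leading term} of a nonzero vector is the greatest basis vector that occurs in it.

For $1 \le i \le n+1$ and a letter $e$, define $\ins_{i,e} \colon L_n \to L_{n+1}$ as follows. It takes the summand $S$ to the summand $W(S)$, where $W = [n+1] \setminus \{i\}$, by the formula
$$w \otimes \xi \mapsto R_{i-1} \cdots R_1 (e \otimes w) \otimes \xi.$$

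\begin{lem}
\label{lem:leading}
If $u \in L_n$ is nonzero, the leading term of $\ins_{i,e}(u)$ is obtained from that of $u$ by inserting an unmarked letter $e$ at position $i$.
\end{lem}

\begin{proof}
Suppose first that $u$ is a basis vector. The operator $R_1$ takes $e \otimes w_1$ to a nonzero multiple of $w_1 \otimes e$, plus terms whose first letter is smaller than $w_1$. The later operators do not change the first letter. Repeating this for $R_2,\dots,R_{i-1}$ proves the claim for $u$. The general case follows, because inserting a fixed unmarked letter at a fixed position is strictly increasing on basis vectors.
\end{proof}

Call a sequence of subspaces of the $L_n$ {\em stable} if it is closed under all $\ins_{i,e}$.

\begin{lem}
\label{lem:higman}
Every ascending chain of stable sequences is eventually constant.
\end{lem}

\begin{proof}
Higman's lemma \cite{higman} says that, in any infinite list of words over a finite alphabet, some word is a subsequence of a later one. Apply it to the alphabet of marked and unmarked letters. Our words all have exactly $c$ marks, and there are finitely many choices of $\xi$. So in any infinite list of basis vectors, some entry can be turned into a later one by inserting unmarked letters.

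By Lemma~\ref{lem:leading}, the set of leading terms of a stable sequence is closed under inserting unmarked letters. Hence the sets of leading terms in an ascending chain are eventually constant. Two nested subspaces of $L_n$ with the same leading terms are equal.
\end{proof}

An element of $M_n$ or $\Phi_n$ can be viewed as a linear map $V^{\otimes n} \to L_n$. For $M$, take $c = 0$ and $X = \End(V)$. For $\Phi$, take $X = K^J$. In both cases $A_n$ acts by precomposition. Given a submodule $P$, let $\im P_n \subseteq L_n$ be the sum of the images of the elements of $P_n$.

By \eqref{eq:one}, inserting a strand at position $i$ turns $y$ into a map whose image is the sum over $e$ of the spaces $\ins_{i,e}(\im y)$. Thus the sequence $\im P_n$ is stable.

\begin{lem}
\label{lem:pure}
Let $P$ be a submodule of $M$ or $\Phi$, and let $y$ be an element of $M_n$ or $\Phi_n$ respectively. If $\im y \subseteq \im P_n$ then $y \in P_n$.
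\end{lem}

\begin{proof}
By linear algebra, $y = \sum_k p_k u_k$ with $p_k \in P_n$ and $u_k \in \End(V^{\otimes n})$.

Define an $A_n$-valued pairing by $(a,p) = \cl(ap)$ on $M_n$, and by $(a,p) = \sum a_{S,j}\, p_{S,j}$ on $\Phi_n$. These formulas make sense when $p$ is any linear map $V^{\otimes n} \to L_n$. They satisfy $(a,pu) = (a,p)u$ for every $u \in \End(V^{\otimes n})$.

Since $R$ is nondegenerate, so is the scalar form $\tau((a,p))$. If $y \notin P_n$, we can therefore choose $a$ with $\tau((a,y)) \ne 0$ and $\tau((a,p)) = 0$ for all $p \in P_n$. For $p \in P_n$ and $b \in A_n$ we then have
$$\tau\bigl((a,p)\,b\bigr) = \tau\bigl((a,pb)\bigr) = 0,$$
so $(a,p) = 0$. But now $(a,y) = \sum_k (a,p_k) u_k = 0$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:chain}. Let $P^{(\ell)}$ be the submodule generated by $P_1,\dots,P_\ell$. By Lemma~\ref{lem:higman}, the stable sequences $\im P^{(\ell)}_n$ are independent of $\ell$ once $\ell$ is large. They must then equal $\im P_n$. For such an $\ell$, Lemma~\ref{lem:pure} gives $P^{(\ell)} = P$.

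%=============================================================
\section{The relations}
\label{sec:relations}

Here is our main theorem.

\begin{thm}
\label{thm:main}
If $R$ is triangular and nondegenerate, then all skein relations are consequences of a finite set of them. This set is complete.
\end{thm}

The relations will be read off from the following finite data.

\begin{defn}
A {\em reduction datum} consists of integers $c \ge 1$ and $\ell \ge 2c+1$, and a finite set $G_k$ of $k$-tangles for each $k \le \ell+1$. We require that the operators $F(g)$, for $g \in G_k$, are linearly independent, and that their spans $C_k$ have two properties.
\begin{enumerate}
\item[(a)] Each $C_k$ is a unital subalgebra, $R^{\pm 1} \in C_2$, and the maps $\iota_S$ and $\cl$ take these subalgebras into one another.
\item[(b)] For $c \le k \le \ell$, the space $C_{k+1}$ is spanned by the elements $\iota_S^+(y)(a \otimes 1)$, where $|S| = c$, $y \in C_{c+1}$ and $a \in C_k$.
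\end{enumerate}
\end{defn}

Consider the tangles $1$, $\sigma^{\pm 1}$, $gg'$, $\iota_S(g)$ and $\cl(g)$ on at most $\ell+1$ strands, where $g$ and $g'$ range over the sets $G_k$. By (a), each has the same operator as a unique linear combination of elements of the appropriate $G_k$. These finitely many equalities are the {\em relations of the datum}.

\begin{lem}
\label{lem:exists}
Suppose $M$ is generated in degree at most $c$, where $c \ge 1$, and let $\ell \ge 2c+1$. Then any sets $G_k$ whose operators are bases of the $A_k$ form a reduction datum.
\end{lem}

\begin{proof}
Property (a) is clear. The space $A_{k+1}$ is spanned by elements $\iota_W^+(y)(a \otimes 1)$ with $|W| \le c$. If $k \ge c$, we can enlarge $W$ to have exactly $c$ elements, by \eqref{eq:functor}. This gives (b).
\end{proof}

Fix a reduction datum, and let $\Tbar_n$ be the quotient of $\T_n$ by the consequences of its relations. The maps $F$, $\cl$ and $\iota_S$ are all defined on these quotients, the last by \eqref{eq:one}.

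For $k \le \ell+1$, let $B_k \subseteq \Tbar_k$ be the span of $G_k$. The relations say that the $B_k$ are subalgebras, closed under $\iota_S$ and $\cl$. The map $F \colon B_k \to C_k$ is an isomorphism that respects these operations. Therefore (b) also holds for the $B_k$.

Call an element of $\Tbar_n$ {\em small} if it has the form $\iota_T(z)$ with $|T| \le c+1$ and $z \in B_{|T|}$. By (b) and induction, $B_n$ is the algebra generated by the small elements when $n \le \ell+1$. We take this as the definition of $B_n$ for larger $n$. Then $B_n$ contains all braids, and $\iota_W(B_{|W|}) \subseteq B_n$ for every $W$.

\begin{lem}
\label{lem:gather}
For every $n \ge c$, the space $B_{n+1}$ is spanned by the elements $\iota_S^+(y)(b \otimes 1)$, where $|S| = c$, $y \in B_{c+1}$ and $b \in B_n$.
\end{lem}

\begin{proof}
The span of these elements lies in $B_{n+1}$ and contains $1$. It is enough to show that it is closed under left multiplication by a small element $\iota_T(z)$.

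Let $W = S \cup (T \cap [n])$, so that $c \le |W| \le 2c+1 \le \ell$. The strands of $[n]$ outside $W$ pass in front of both $y$ and $z$. By \eqref{eq:functor},
$$\iota_T(z)\,\iota_S^+(y) = \iota_W^+(x)
\quad \text{for some } x \in B_{|W|+1}.$$
Use (b) to write $x$ as a linear combination of elements $\iota_{S'}^+(y')(b' \otimes 1)$. By \eqref{eq:functor} and \eqref{eq:close}, the map $\iota_W^+$ takes such an element to $\iota_{W(S')}^+(y')(\iota_W(b') \otimes 1)$. This has the required form, and keeps it when multiplied on the right by $b \otimes 1$.
\end{proof}

\begin{lem}
\label{lem:complete}
$B_n = \Tbar_n$ for all $n$. In particular, the relations of any reduction datum are complete.
\end{lem}

\begin{proof}
We have $\cl(B_{n+1}) \subseteq B_n$ for all $n$. For $n < c$ this is part of (a). For $n \ge c$ it follows from Lemma~\ref{lem:gather} and \eqref{eq:close}. Since the $B_n$ contain all braids, Alexander's theorem shows that they contain all tangles. Finally, $F$ is injective on $B_1$, so $x = f(\hat{x})\,1$ in $\Tbar_1$ for every $1$-tangle $x$.
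\end{proof}

We turn to the proof of Theorem~\ref{thm:main}. By Theorem~\ref{thm:chain}, there is a $c \ge 1$ such that $M$ is generated in degree at most $c$. Choose a set $J$ of $(c+1)$-tangles whose operators form a basis of $A_{c+1}$, and define
$$\pi_n \colon \Phi_n \to M_n,
\qquad
[S,g]\,a \mapsto \iota_S^+(F(g))(a \otimes 1).$$
These maps commute with insertions, so their kernels form a submodule of $\Phi$. By Theorem~\ref{thm:chain} again, it is generated in degree at most $\ell$, for some $\ell \ge 2c+1$. Take the reduction datum given by Lemma~\ref{lem:exists}, with $G_{c+1} = J$.

We claim that $F \colon \Tbar_n \to A_n$ is an isomorphism for all $n$. For $n \le \ell+1$ this follows from Lemma~\ref{lem:complete}. Suppose it holds for all $k \le n$, where $n \ge \ell+1$. Identify $A_k$ with $\Tbar_k$ for $k \le n$. The formula for $\pi_k$ then defines maps $\bar{\pi}_k \colon \Phi_k \to \Tbar_{k+1}$ for $k \le n$. They are $A_k$-linear, commute with insertions, and satisfy $F\bar{\pi}_k = \pi_k$.

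For $k \le \ell$, the map $F$ is injective on $\Tbar_{k+1}$, so $\bar{\pi}_k$ vanishes on $\ker \pi_k$. These kernels generate $\ker \pi_n$, so $\bar{\pi}_n$ vanishes on $\ker \pi_n$. By Lemmas \ref{lem:gather} and~\ref{lem:complete}, $\bar{\pi}_n$ is surjective. Hence $F$ is injective on $\Tbar_{n+1}$, and the claim follows.

Thus every element of the kernel of $F$ is a consequence of the relations of the datum. As $R$ is nondegenerate, this kernel contains every skein relation. This proves Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:algorithm}
Suppose the arithmetic of $K$ is computable. There is an algorithm that finds a finite complete set of relations for a given triangular nondegenerate $R$-matrix. There is also an algorithm that decides whether two such $R$-matrices have the same link invariant.
\end{cor}

\begin{proof}
Conditions (a) and (b) are a finite check in linear algebra. Enumerate all candidates for a reduction datum until one passes. The search stops by Theorem~\ref{thm:chain} and Lemma~\ref{lem:exists}, and the resulting relations are complete by Lemma~\ref{lem:complete}.

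Now test whether the second $R$-matrix sends these relations to zero. If it does, the invariants agree by completeness. If the invariants agree, it does so by nondegeneracy.
\end{proof}

%=============================================================
\section{Nondegeneracy}
\label{sec:nondeg}

From now on $K$ has characteristic zero. We describe the features that $R$-matrices of highest weight modules have in common.

Let $I$ be a finite set, and let $\alpha_i$ be the standard generators of $\N^I$. The {\em height} $|\gamma|$ of $\gamma \in \N^I$ is the sum of its coordinates.

\begin{defn}
$R$ is {\em graded} if $V = \bigoplus_{\gamma \in \N^I} V_\gamma$, where $V_0$ is spanned by one vector $v$, and the following hold.
\begin{itemize}
\item There are nonzero scalars $\chi(\gamma,\delta)$ such that, for $x \in V_\gamma$ and $y \in V_\delta$,
$$R(x \otimes y) \in \chi(\gamma,\delta)\, y \otimes x
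+ \bigoplus_{0 \ne \beta \in \N^I} V_{\delta+\beta} \otimes V_{\gamma-\beta}.$$
\item There is a character $\kappa \colon \Z^I \to K^\times$ with $\chi(0,\gamma)\chi(\gamma,0) = \chi(0,0)^2 \kappa(\gamma)$.
\item There is a character $\nu$ such that $\mu$ acts on $V_\gamma$ by $\nu(\gamma)$, up to a nonzero overall factor.
\end{itemize}
We say $R$ has {\em no cancellation} if, with $h = \nu\kappa$, every nonempty sum $h(\gamma_1) + \dots + h(\gamma_k)$ is nonzero.
\end{defn}

A graded $R$-matrix is triangular, as one sees by listing a homogeneous basis in order of decreasing height. By Alexander's theorem, every element of $A_n$ preserves the total degree on $V^{\otimes n}$. We also write $\kappa$ for the operator that acts on $V_\gamma$ by $\kappa(\gamma)$.

Suppose $T$ is an operator on $V^{\otimes k} \otimes V^{\otimes n}$. Let $\langle T \rangle$ be the operator on $V^{\otimes n}$ that takes $w$ to the coefficient of $v^{\otimes k}$ in $T(v^{\otimes k} \otimes w)$. Note that
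\begin{equation}
\label{eq:top}
\cl^n(T)\, v^{\otimes k} = \Tr\bigl(\mu^{\otimes n} \langle T \rangle\bigr)\, v^{\otimes k}
\quad \text{for } T \in A_{k+n}.
\end{equation}

Let $Z_n = R_1 \cdots R_n R_n \cdots R_1 \in A_{1+n}$. This is the braid in which the first strand encircles the others. The next lemma is the usual calculation of a Hopf link on a highest weight vector.

\begin{lem}
\label{lem:encircle}
With $k = 1$, we have $\langle Z_n \rangle = \chi(0,0)^{2n} \kappa^{\otimes n}$.
\end{lem}

\begin{proof}
For $y \in V_\delta$ we have $R(v \otimes y) = \chi(0,\delta)\, y \otimes v$, because there are no negative degrees. So the first strand travels to the right in the state $v$. As it travels back, its degree can only increase. Thus only the terms $\chi(\delta,0)\, v \otimes y$ contribute to the coefficient of $v$.
\end{proof}

\begin{lem}
\label{lem:nil}
If $R$ is graded and has no cancellation, then every element of $\Neg_n$ is nilpotent.
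\end{lem}

\begin{proof}
Otherwise the ideal $\Neg_n$ contains a nonzero idempotent $p$. The element $\cl^n(Z_n(1 \otimes p))$ lies in $\Neg_1$, which is zero since $f$ is one on the unknot. By \eqref{eq:top} and Lemma~\ref{lem:encircle}, this element is a nonzero multiple of
$$\sum_\gamma h(\gamma) \dim (\im p)_\gamma.$$
This sum is nonzero, a contradiction.
\end{proof}

We need one more hypothesis to pass from nilpotent to zero. Suppose each $V_{\alpha_i}$ is spanned by one nonzero vector $v_i$. Define operators $E_i$ and $F_i$ on $V$ as follows. The component of $R(y \otimes v)$ in $V_{\alpha_i} \otimes V$ is $v_i \otimes E_i y$. The component of $R(v_i \otimes y)$ in $V \otimes V_0$ is $F_i y \otimes v$.

\begin{defn}
Such a graded $R$-matrix is {\em separated} if the common kernel of the $E_i$ is $V_0$, the $F_i$ generate $V$ from $v$, and $\kappa$ takes distinct values on the degrees that occur in $V$.
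\end{defn}

\begin{lem}
\label{lem:all}
Suppose $R$ is separated and $n \ge |\gamma|$. Let $W$ be the part of $V^{\otimes n}$ of total degree $\gamma$. Then the span of the operators $\langle T \rangle$, for $k \ge 1$ and $T \in A_{k+n}$, contains every endomorphism of $W$, extended by zero.
\end{lem}

\begin{proof}
The span contains $1$. We have $\langle R_{k+j} T \rangle = R_j \langle T \rangle$. By Lemma~\ref{lem:encircle}, the operator $\langle (Z_{k+j} \otimes 1)(1 \otimes T) \rangle$, formed with $k+1$ auxiliary strands, is a nonzero multiple of $(\kappa^{\otimes j} \otimes 1)\langle T \rangle$. So the span contains the algebra $D$ generated by all $R_j$ and all $\kappa^{\otimes j} \otimes 1$.

Since $D$ is finite-dimensional, it contains the inverses of these generators. Hence it contains $\kappa$ acting on any single factor. As $\kappa$ separates degrees, $D$ contains the projection onto each {\em block} $V_{\gamma_1} \otimes \dots \otimes V_{\gamma_n}$. Cutting down $R_j$ by these projections gives three kinds of map between blocks, each acting on two adjacent factors:
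$$x \otimes y \mapsto y \otimes x,
\qquad
y \otimes v \mapsto v_i \otimes E_i y,
\qquad
v_i \otimes y \mapsto F_i y \otimes v.$$
By the first kind, we can permute the factors of a block freely.

Call a block of $W$ {\em thin} if all its factors have height at most one. The thin blocks are one-dimensional and are permutations of each other. Let $p \in D$ be the projection onto one of them, spanned by a vector $u$. Since $n \ge |\gamma|$, a block that is not thin has both a factor $V_0$ and a factor of height at least two.

Take a nonzero vector of $W$ and project it to a block in which it is nonzero. If the block is not thin, apply a map of the second kind to two factors as above. For some $i$ the result is nonzero, and it has fewer factors $V_0$. Repeating this, we reach a nonzero multiple of $u$. So the functionals $w \mapsto paw$, for $a \in D$, span the dual of $W$.

In the same way, a block that is not thin is spanned by the images of maps of the third kind from blocks with fewer factors $V_0$. So $Du = W$. Together these facts show that $DpD$ spans $\End(W)$.
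\end{proof}

\begin{thm}
\label{thm:separated}
If $R$ is separated and has no cancellation, then it is nondegenerate.
\end{thm}

\begin{proof}
Let $x \in \Neg_n$, and fix a degree $\gamma$. We show that $x$ vanishes in degree $\gamma$. Replacing $x$ by $x \otimes 1$ if necessary, we may assume $n \ge |\gamma|$.

For $T \in A_{k+n}$, the element $\cl^n(T(1 \otimes x))$ lies in $\Neg_k$. It is nilpotent by Lemma~\ref{lem:nil}, so its eigenvalue on $v^{\otimes k}$ is zero. By \eqref{eq:top},
$$\Tr\bigl(\mu^{\otimes n} \langle T \rangle\, x\bigr) = 0.$$
Lemma~\ref{lem:all} now shows that $x$ is zero in degree $\gamma$.
\end{proof}

%=============================================================
\section{The ADO and Kashaev invariants}
\label{sec:ado}

Let $N \ge 2$ and $\zeta = e^{i\pi/N}$. Let $\U$ be the unrolled quantum group of $\mathfrak{sl}_2$ at $\zeta$. The facts we use about $\U$ can be found in \cite{gpt} and \cite{cgp}. In this section $F$ and $E$ denote its Chevalley generators.

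Let $V$ be the $N$-dimensional Verma module of highest weight $\alpha$, and put $t = \zeta^\alpha$. It has basis $F^j v$ for $0 \le j < N$, and we give $F^j v$ degree $j$. When $t$ is transcendental, $V$ gives the ADO invariant of order $N$, with $K = \Q(\zeta,t)$. When $\alpha = N-1$, it gives the Kashaev invariant \cite{mm}, with $K = \Q(\zeta)$. In both cases $V$ is simple and ambidextrous.

\begin{thm}
\label{thm:ado}
For the ADO invariant or the Kashaev invariant of any order, all skein relations are consequences of a finite complete set.
\end{thm}

\begin{proof}
Up to a scalar, $R$ is the flip composed with
$$\zeta^{H \otimes H/2} \sum_{j=0}^{N-1} c_j\, E^j \otimes F^j,$$
where $c_0 = 1$ and $c_1 \ne 0$. The operator $\mu$ is $\zeta^{(1-N)H}$. Thus $R$ is graded, with
$$\kappa(j) = t^{-2j},
\qquad
\nu(j) = \zeta^{-2j},
\qquad
h(j) = (\zeta t)^{-2j}.$$
On each weight space, the operators $E_1$ and $F_1$ of Section~\ref{sec:nondeg} are nonzero multiples of $E$ and $F$. They have the required properties because $V$ is simple.

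If $t$ is transcendental, then $\kappa$ is injective and there is no cancellation. If $\alpha = N-1$, then $\kappa(j) = \zeta^{2j}$ takes distinct values for $0 \le j < N$, and $h(j) = 1$ for all $j$. In both cases Theorems \ref{thm:separated} and~\ref{thm:main} apply.
\end{proof}

For the ADO invariant, we can replace Higman's lemma by an explicit bound.

\begin{thm}
\label{thm:bound}
The ADO invariant of order $N$ has a finite complete set of skein relations, each on at most $2N$ strands.
\end{thm}

For $N = 2$ this is Conway's relation, so assume $N \ge 3$ and put $d = N-1$. We may extend scalars to $\mathbb{C}$, since this does not change the dimension of any span of tangle operators.

For $k \ge 1$ and $\beta \in \Z$, let $V(k,\beta)$ be the Verma module of highest weight $k\alpha - 2\beta$. It is simple, and every finite-dimensional weight module with weights in $k\alpha + 2\Z$ is a direct sum of such modules. Comparing characters gives
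\begin{equation}
\label{eq:fusion}
V \otimes V(k,\beta) = \bigoplus_{j=0}^{d} V(k+1,\beta+j).
\end{equation}
So $V(n,\beta)$ occurs in $V^{\otimes n}$ exactly when $0 \le \beta \le d(n-1)$, and $V(n,0)$ occurs once. The twist acts on $V(k,\beta)$ by $t^{-2k\beta}$, times a root of unity, times a scalar that does not depend on $\beta$.

\begin{lem}
\label{lem:full}
$A_n = \End_\U(V^{\otimes n})$.
\end{lem}

\begin{proof}
By \cite{gpt}, the invariant $f$ extends to diagrams with coupons labeled by module maps, and it does not depend on which strand is cut. Let $x \in \End_\U(V^{\otimes n})$. Since $R$ is nondegenerate, we can subtract an element of $A_n$ to arrange that $\tau(ax) = 0$ for all $a \in A_n$. Then every closed diagram made from one coupon $x$ and a tangle has value zero. We show that $x$ vanishes in each degree $\gamma$. Replacing $x$ by $x \otimes 1$ if necessary, we may assume $n \ge |\gamma|$.

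Let $T \in A_{k+n}$, and put $z = \cl^n(T(1 \otimes x))$. The projection $p$ of $V^{\otimes k}$ onto $V(k,0)$ is a polynomial in the full twist, so it lies in $A_k$. Therefore $\tau(pz) = 0$. Now $A_k p$ is spanned by $p$, so $\tau(p) \ne 0$ by nondegeneracy. Also $pz$ is $p$ times the eigenvalue of $z$ on $v^{\otimes k}$. So this eigenvalue is zero, which means $\Tr(\mu^{\otimes n} \langle T \rangle\, x) = 0$. We conclude by Lemma~\ref{lem:all}.
\end{proof}

\begin{lem}
\label{lem:degree}
$M$ is generated in degree at most $d$.
\end{lem}

\begin{proof}
The space $L_n$ is the $\U$-module $V^{\otimes(n+1)} \otimes V^*$. For a subspace $Y$ of $L_{n-1}$, write $\ins(Y)$ for the sum of all the spaces $\ins_{i,e}(Y)$. If $Y$ is a $\U$-submodule, then $\ins(Y)$ is a sum of homomorphic images of $V \otimes Y$. By Lemma~\ref{lem:pure} and induction, it is enough to prove
$$\im M_n \subseteq \ins(\im M_{n-1})
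\quad \text{for } n \ge d+1.$$

Let $L_n^+$ be the sum of the copies of $V(n,\beta)$ in $L_n$ with $\beta \ge 0$. Let $L_n^-$ be the sum of those with $\beta \le d(n-1)$. By Lemma~\ref{lem:full}, $\im M_n = L_n^+ \cap L_n^-$.

Let $Y_n^+$ be the part of $V^{\otimes(n+1)}$ of degree at least $d$, and $Y_n^-$ the part of degree at most $dn$. Let $\xi$ be a lowest weight vector of $V^*$. The space $Y_n^+ \otimes \xi$ is stable under $F$ and $H$. The maps $E^j$, for $0 \le j \le d$, are injective on it and have independent images, as one sees from the last factor. So the submodule it generates has one copy of $V(n,\gamma-d)$ for each basis vector of $V^{\otimes(n+1)}$ of degree $\gamma \ge d$. The same count over all degrees $\gamma$ accounts for the whole of $L_n$. Thus $Y_n^+ \otimes \xi$ generates $L_n^+$. Likewise, $Y_n^-$ tensored with a highest weight vector of $V^*$ generates $L_n^-$.

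View a basis vector of $Y_n^+$ as a word of $n+1$ letters from $\{0,\dots,d\}$ with sum at least $d$. Since $n \ge d+1$, we can delete one of the first $n$ letters and keep the sum at least $d$. Indeed, delete a zero if there is one, and any letter if there is not. By Lemma~\ref{lem:leading} with $X = V$, it follows that $Y_n^+ = \ins(Y_{n-1}^+)$. Replacing each letter $j$ by $d-j$ in the deletion argument gives $Y_n^- = \ins(Y_{n-1}^-)$. Hence
$$L_n^+ \subseteq \ins(L_{n-1}^+),
\qquad
L_n^- \subseteq \ins(L_{n-1}^-).$$

The module $L_{n-1}^+$ is the sum of $\im M_{n-1}$ and of modules $V(n-1,\beta')$ with $\beta' > d(n-2)$. By \eqref{eq:fusion}, the latter contribute no copy of $V(n,\beta)$ with $\beta \le d(n-2)$. So $\ins(\im M_{n-1})$ contains every copy of $V(n,\beta)$ with $0 \le \beta \le d(n-2)$. In the same way, using $L_{n-1}^-$, it contains every copy with $d \le \beta \le d(n-1)$. These two ranges cover $0 \le \beta \le d(n-1)$, because $n \ge 3$.
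\end{proof}

By Lemmas \ref{lem:degree} and~\ref{lem:exists}, there is a reduction datum with $c = d$ and $\ell = 2d+1$. Its relations are on at most $2d+2 = 2N$ strands, and they are complete by Lemma~\ref{lem:complete}. This proves Theorem~\ref{thm:bound}.

%=============================================================
\section{The other invariants}
\label{sec:other}

\subsection{Unrolled quantum groups}

Let $\mathfrak{g}$ be a simple Lie algebra. Let $\zeta = e^{2\pi i/N}$, where $N \ge 3$ is odd, and is prime to three in type $G_2$. Geer and Patureau-Mirand \cite{gpunrolled} construct a link invariant from each typical module of the unrolled quantum group of $\mathfrak{g}$ at $\zeta$. We take a highest weight $\Lambda$ for which the numbers $t_i = \zeta^{(\Lambda,\alpha_i)}$ are algebraically independent, where the $\alpha_i$ are the simple roots. The module $V$ is then a simple Verma module.

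\begin{thm}
For this invariant, all skein relations are consequences of a finite complete set.
\end{thm}

\begin{proof}
Give a vector of weight $\Lambda - \gamma$ degree $\gamma$. The universal $R$-matrix is a Cartan factor times a sum of terms of bidegree $(\beta,-\beta)$. The term with $\beta = 0$ is one, and the term with $\beta = \alpha_i$ is a nonzero multiple of $E_i \otimes F_i$. So $R$ is graded, with $\kappa(\gamma) = \prod_i t_i^{-2\gamma_i}$, and $\nu$ takes values in the roots of unity. Distinct degrees give distinct monomials in the $t_i$, so $\kappa$ is injective and there is no cancellation. Since $V$ is simple, $R$ is separated. Now use Theorems \ref{thm:separated} and~\ref{thm:main}.
\end{proof}

\subsection{Quantum supergroups}

Let $\lambda$ be a dominant integral weight of $\gl(r|s)$, and let $\omega = \epsilon_1 + \dots + \epsilon_r$. Let $V$ be the Kac module of $U_q(\gl(r|s))$ with highest weight $\Lambda = \lambda + \alpha\omega$. We take $q$ and $t = q^\alpha$ to be independent variables, so that $V$ is typical and simple \cite{zhang}, and $K = \Q(q,t)$. We regard $V$ as an ordinary vector space, with the signs absorbed into $R$ and $\mu$.

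The case $\lambda = 0$ gives $\LG^{r,s}$, and the other cases are its colored versions. For $\gl(2|1)$, Liu \cite{liu} identifies the resulting knot invariants with the $V_n$ polynomials of Garoufalidis and Kashaev. The modules $V$ are ambidextrous by \cite{gptype1} when $r \ne s$. When $r = s$ this follows from \cite[Lemmas 1 and~2]{gpt}. Indeed, the module with $\lambda = 0$ has a multiplicity-free tensor square, and its Hopf links with $V$ are nonzero by the sign calculation below.

\begin{thm}
For the invariant of $V$, all skein relations are consequences of a finite complete set.
\end{thm}

\begin{proof}
Grade $V$ as before. The formula for the universal $R$-matrix \cite{kt} shows that $R$ is graded. In a PBW basis, the entries of $R^{\pm 1}$ and $\mu$ lie in $\Q(q)[t^{\pm 1}]$. If $j$ is the coefficient of the odd simple root in $\gamma$, then $h(\gamma)$ is $(-1)^j t^{-2j}$ times a power of $q$. The sign is determined by the power of $t$, so there is no cancellation.

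By Lemma~\ref{lem:nil}, $\Tr(xy) = 0$ for all $x \in \Neg_n$ and $y \in A_n$. So $R$ is nondegenerate provided the ordinary trace form $\Tr(xy)$ is nondegenerate on $A_n$. We check this at a specialization.

Choose tangles whose operators form a basis of $A_n$. Set $t = q^\alpha$ for a large integer $\alpha$, and let $q$ be a positive real transcendental number. The chosen operators remain independent. The dimension of the tangle algebra cannot increase under specialization, so they remain a basis. It is enough to show that the specialized algebra is closed under taking adjoints for some real inner product, since then the Gram determinant of the trace form is nonzero.

Let $V_\square$ be the vector representation. For large $\alpha$, the specialized module is simple, and after tensoring with a one-dimensional module its highest weight is that of a hook partition. It is then a submodule of some $V_\square^{\otimes k}$ \cite{bkk}. Tensoring with a one-dimensional module changes tangle operators only by nonzero scalars and a fixed conjugation, so we may assume $V \subseteq V_\square^{\otimes k}$.

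In the standard basis, the braiding of $V_\square$ is a real symmetric matrix, and its operator $\mu$ is real and diagonal. The braiding of $V_\square^{\otimes k}$ comes from the positive permutation braid that exchanges two blocks of $k$ strands. This permutation is an involution, so the braid is unchanged when its word is reversed. Hence this braiding is self-adjoint too. Restricting to $V$, we see that $R$ and $\mu$ are self-adjoint.

It follows that the adjoint of the operator of $\cl^j(b)$ is the operator of $\cl^j(b')$, where $b'$ is the braid word $b$ reversed. By Alexander's theorem, the specialized algebra is closed under adjoints. So $R$ is nondegenerate, and Theorem~\ref{thm:main} applies.
\end{proof}

Corollary~\ref{cor:algorithm} applies to all the invariants of the last two sections. Outside the case of Theorem~\ref{thm:bound}, our proof gives no bound in advance on the number of strands in the relations that it finds.

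%=============================================================
\end{document}
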